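\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Loc}{\operatorname{locus}}
\newcommand{\tr}{\operatorname{tr.deg}}
\newcommand{\ldim}{\operatorname{l.dim}}
\newcommand{\RM}{\operatorname{MR}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\elex}{\preccurlyeq}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Pb}[Thm]{Question}

\begin{document}
\title[Generic automorphisms in arbitrary characteristic]{Generic Automorphisms of Green Fields in Arbitrary Characteristic}
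\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that green fields of every characteristic admit a generic automorphism. The green points may lie in the multiplicative group or in any simple abelian variety, the coefficient in the predimension may be any real number in $(0,1)$, and the algebraic green points may form any invariant divisible submodule for which the amalgamation class is elementary. We construct the corresponding stable theories and give geometric axioms. The same axioms work for every collapse to finite Morley rank.

The main tool is a form of weak CIT which holds for semiabelian varieties in all characteristics. Its proof uses Ramsey theory in place of Ax's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Poizat's \emph{green field} \cite{Po01} is an $\omega$-stable algebraically closed field of characteristic $0$ with a divisible torsion free multiplicative subgroup, built by Hrushovski amalgamation. It was collapsed to a \emph{bad field} by Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW09}. Later work allowed green torsion \cite{CaHi15} and replaced the multiplicative group by an elliptic curve \cite{Ca14} or a simple abelian variety \cite{Ro}. These constructions take place in characteristic $0$. They rely on \emph{weak CIT}, a finiteness statement which Zilber \cite{Zi02} derived from Ax's theorem \cite{Ax71} and which fails in characteristic $p$. Very recently, Kowalski \cite{Ko26} obtained the torsion free green field in characteristic $p$, with Poizat's predimension, from a multiplicative Ax--Schanuel inequality.

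For a complete theory $T$, taken in its Morleyisation, let $T_\sigma$ be the theory of models of $T$ with an automorphism $\sigma$. If $T_\sigma$ has a model-companion, one calls it $TA$ and says that the generic automorphism is axiomatisable. The main theorem of Hils \cite{Hi12} is that $TA$ exists for Poizat's green field and for the bad fields of \cite{BHMW09}. The proof combines weak CIT with the definability of Kummer genericity. The second ingredient was extended to all semiabelian varieties by Bays, Gavrilovich and Hils \cite{BGH14}.

We remove from Hils's theorem the restrictions on the characteristic, the predimension and the torsion, and we allow abelian varieties. Let $A$ be $\Gm$ or a simple abelian variety, in any characteristic, and let $0<\alpha<1$ be real. We consider algebraically closed fields with a green submodule of $A$ whose algebraic points form a prescribed module $\nu$. The predimension of a green tuple is the dimension of its locus minus $\alpha$ times the dimension of the smallest coset containing that locus. We determine for which $\nu$ the resulting class is elementary (Proposition \ref{P:class}); the trivial module always qualifies. Our main result is the following.

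\begin{quote}
\emph{Whenever the class is elementary, its rich members have a common stable theory $T_{\alpha,\nu}$, and the generic automorphism is axiomatisable in $T_{\alpha,\nu}$ as well as in every collapse to finite Morley rank} (Theorems \ref{T:free}, \ref{T:green} and \ref{T:bad}).
\end{quote}

Hils's theorem concerns $A=\Gm$, $\alpha=1/2$ and trivial $\nu$ in characteristic $0$. The same data in characteristic $p$ give Kowalski's theory. To our knowledge the existence of $TA$ is new there, and for abelian varieties in characteristic $p$, or for irrational $\alpha$, so is the theory itself.

There are two new steps. The first is geometric. Hils records Bays's remark that freeness of a variety can be expressed by means of Zilber's Indecomposability Theorem, and \cite{BGH14} expresses it by surjectivity of a summation map. We characterise rotundity in a similar way, using finitely many integer matrices, and deduce a form of weak CIT (Theorem \ref{T:CIT}). Two of the consequences we draw, definability of rotundity and semicontinuity of the predimension in ultraproducts, are due to Kowalski for $\Gm$ and $\alpha=1/2$ in characteristic $p$ \cite[Corollaries 3.3 and 3.4]{Ko26}. He also builds his theory on this semicontinuity. The last section of \cite{Ko26} announces a version of Ax's formal intersection theorem in arbitrary characteristic and discusses a weak CIT of Bays in positive characteristic. We use neither and have not compared Theorem \ref{T:CIT} with them.

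The second step concerns irrational $\alpha$. As in the relational structures of \cite{BS96}, self-sufficient closures then need not be finitely generated, whereas the argument of \cite{Hi12} depends on finite generation. We replace closures by finite approximations adapted to $\sigma$ (Lemma \ref{L:boundary}).

We do not construct new collapses. For $\Gm$ in characteristic $p$, a collapse would be a bad field, and by Wagner \cite{Wa03} there would then be only finitely many primes of the form $(p^n-1)/(p-1)$.

Section \ref{S:green} introduces green fields. Section \ref{S:geom} contains the geometry, and Section \ref{S:free} the construction of $T_{\alpha,\nu}$. In Section \ref{S:auto} we give the geometric axioms, prove the main results and obtain green pseudofinite fields in every characteristic.

\section{Green fields}\label{S:green}

\subsection{Dimension and predimension}
Let $G$ be a semiabelian variety over a countable algebraically closed field, written additively. Subvarieties are closed and are identified with their points in a large algebraically closed field. A \emph{subgroup} of $G$ means a connected algebraic subgroup. Torsion points are dense in every subgroup. Hence all subgroups are defined over the base field, and there are only countably many.

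For irreducible $W\subseteq G$, let $\hull W$ be the smallest subgroup with a coset containing $W$. For a subgroup $S$, let $W/S$ be the closure of the image of $W$ in $G/S$.

\begin{Defi}
Let $0<\alpha\leq1$ and let $W\subseteq G$ be irreducible. Put $\delta(W)=\dim W-\alpha\dim\hull W$. We call $W$
\begin{itemize}
\item \emph{free} if $\hull W=G$;
\item \emph{$\alpha$-rotund}, or just \emph{rotund}, if $\dim(W/S)\geq\alpha\dim(\hull W/S)$ for every subgroup $S\subseteq\hull W$;
\item \emph{Kummer generic} if $[m]^{-1}W$ is irreducible for all $m\geq1$;
\item \emph{special} if it is free, rotund and Kummer generic.
\end{itemize}
\end{Defi}

Unlike in \cite{Hi12}, rotundity does not include freeness. A property of varieties is \emph{definable} if, in each definable family, it holds on a definable set of parameters. We use freely that dimension, irreducible components, Zariski closures and generic types behave definably in families.

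\begin{Fact}[{\cite[Theorems 1.1 and 1.2]{BGH14}}]\label{F:Kummer}
In any characteristic, if $W\subseteq G$ is free, then for some $m$ all irreducible components of $[m]^{-1}W$ are Kummer generic. Moreover, Kummer genericity is definable.
\end{Fact}

\subsection{Green colour}
Outside Section \ref{S:geom}, we fix the following data:
\begin{itemize}
\item a countable field $k$ and a real number $0<\alpha<1$;
\item a group $A$ over $k$, either $\Gm$ or an absolutely simple abelian variety, all of whose endomorphisms are defined over $k$;
\item a divisible $\operatorname{End}(A)$-submodule $\nu\subseteq A(k^{alg})$, invariant under $\operatorname{Aut}(k^{alg}/k)$.
\end{itemize}
Put $e=\dim A$ and $R=\operatorname{End}(A)$. Then $D=R\otimes\Q$ is a division ring, and every subgroup of $A^n$ is the identity component of the kernel of a matrix over $R$.

Let $\LL$ be the language of rings with constants for $k$ and a predicate $\Gamma$ on $A$. A \emph{coloured field} is an algebraically closed field $K\supseteq k$ with a divisible $R$-submodule $\Gamma(K)\subseteq A(K)$ of \emph{green} points such that $\Gamma(K)\cap A(k^{alg})=\nu$. These conditions are first order. Subfields of coloured fields are understood to be algebraically closed, to contain $k$ and to carry the induced colour.

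If $B\subseteq K$, then $\Gamma(K)/\Gamma(B)$ is a $D$-subspace of $A(K)/A(B)$. For a finite green tuple $g$, put
$$\delta(g/B)=\delta(\Loc(g/B))=\tr(g/B)-\alpha e\ldim_D(g/\Gamma(B)).$$
We call $B$ \emph{self-sufficient} in $K$, written $B\leq K$, if $\delta(g/B)\geq0$ for all green $g$ in $K$. Equivalently, all the loci $\Loc(g/B)$ are rotund. An embedding is self-sufficient if its image is. A \emph{green field} is a coloured field $K$ with $k^{alg}\leq K$.

A \emph{layer} of $K$ over $B$ is the preimage $X\subseteq\Gamma(K)$ of a finite-dimensional subspace of $\Gamma(K)/\Gamma(B)$. Bases and dimensions of layers are taken modulo $\Gamma(B)$, and $\delta(X)=\delta(g/B)$ for any tuple $g$ spanning $X$. For layers $X\subseteq Y$, write $X\leq Y$ if $\delta(X')\geq\delta(X)$ for all layers $X'$ between them. Write $X\leq K$ if this holds for all layers $X'\supseteq X$. In that case a tuple spanning $X$ is called \emph{self-sufficient over $B$}.

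Let $B[X]$ be the field $B(X)^{alg}$ with green module exactly $X$. A green point of $B(X)^{alg}$ outside $X$ would lower $\delta$. It follows that $X\leq K$ if and only if $B[X]$ is a self-sufficient subfield of $K$. Likewise $X\leq Y$ if and only if $B[X]\leq B[Y]$.

Suppose $B\subseteq C\subseteq K$, and let $g$ span the layer $X$ over $B$. Comparing linear dimensions and transcendence degrees gives
\begin{equation}\label{E:submod}
\delta(g/B)\geq\delta(X\cap\Gamma(C))+\delta(g/C).
\end{equation}

\begin{Lem}\label{L:basic}
\begin{enumerate}
\item If $B\leq C\subseteq K$, then $\delta(g/B)\geq\delta(g/C)$ for all green $g$. In particular, $\leq$ is transitive.
\item Let $B\leq C\leq K$. A green tuple which is self-sufficient over $C$ and has the same locus over $B$ and $C$ is self-sufficient over $B$.
\item Self-sufficient extensions have the amalgamation property.
\end{enumerate}
\end{Lem}

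\begin{proof}
Part (1) follows from \eqref{E:submod}. For (2), use $\delta(gh/B)\geq\delta(gh/C)\geq\delta(g/C)=\delta(g/B)$.

For (3), place $B\leq C_1$ and $B\leq C_2$ algebraically independently over $B$, and colour $C=(C_1C_2)^{alg}$ by $\Gamma(C_1)+\Gamma(C_2)$. As $C_1\cap C_2=B$, this induces the given colours. For green tuples $g_i$ from $C_i$ we have $\delta(g_1+g_2/C_2)=\delta(g_1/B)\geq0$. So $C_2\leq C$, and symmetrically $C_1\leq C$.
\end{proof}

As in \cite{Hi12}, Kummer genericity takes care of the choice of green roots.

\begin{Lem}\label{L:special}
\begin{enumerate}
\item Let $B\leq K$, let $X$ be a layer and $c$ a finite tuple from $X$. Then $X$ has a basis $g$ with special locus such that $c=Pg+u$, for a matrix $P$ over $R$ and a green tuple $u$ from $B$.
\item Let $V\subseteq A^n$ be free, rotund and defined over $B$. There is an extension $B\leq B[X]$ in which $X$ has a basis $g$ with locus $V$. If $V$ is special, then $(B[X],g)$ is unique up to isomorphism over $B$.
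\end{enumerate}
\end{Lem}

\begin{proof}
(1) Every basis has a free and rotund locus. Dividing a basis inside $X$ by a suitable integer, we obtain $c=Pg+u$. By Fact \ref{F:Kummer}, a further division makes the locus Kummer generic.

(2) Take $g_1=g$ generic in $V$, and tuples $g_m$ with $lg_{lm}=g_m$ for all $l,m\geq1$. Let $X$ be the $R$-module generated by $\Gamma(B)$ and the entries of all $g_m$. It is divisible. Freeness gives $X\cap A(B)=\Gamma(B)$, and rotundity gives $B\leq B[X]$. Conversely, every layer with basis $g$ is generated in this way. If $V$ is special, then $g_m$ is generic in the irreducible variety $[m]^{-1}V$. So the field type of $(g_m)_m$ over $B$ is determined.
\end{proof}

\section{Uniformity results for algebraic varieties}\label{S:geom}

In this section $G$ is any semiabelian variety and $0<\alpha\leq1$. We show that about $\alpha a$ suitable linear combinations of $a$ independent generic points of a free rotund variety are independent and generic in $G$. The mechanism is that conditional loci of linear combinations are forced to be cosets. It was suggested by the stabiliser argument for stable groups and by channel polarisation \cite{Ar09}.

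Write $[N]=\{1,\dots,N\}$. A \emph{block sequence} is a sequence $E_1<\dots<E_s$ of finite non-empty sets of positive integers, where $E<E'$ means $\max E<\min E'$. We need the finite form of the Milliken--Taylor theorem.

\begin{Fact}[\cite{Mi75,Ta76}]\label{F:MT}
For all $l,r$ there is $N$ with the following property. If the block sequences of length at most $l$ in $[N]$ are coloured with $r$ colours, then there are $E_1<\dots<E_l$ in $[N]$ such that the colour of a block sequence whose terms are unions of the $E_i$ depends only on its length.
\end{Fact}

\begin{Prop}\label{P:sums}
Let $n,a,b$ be positive integers with $b+n\leq\alpha a$. There is a finite set $\Lambda$ of integer $b\times a$ matrices with the following property. If $\dim G\leq n$ and $W\subseteq G$ is $\alpha$-rotund, then for some $L\in\Lambda$ the set $L(W^a)$ is dense in a coset of $\hull W^b$.
\end{Prop}

\begin{proof}
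Put $v_E=\sum_{t\in E}(1,t,\dots,t^{a-1})$. If $E_1<\dots<E_a$, then $v_{E_1},\dots,v_{E_a}$ are linearly independent, since their determinant is a sum of positive Vandermonde determinants. Take $N$ from Fact \ref{F:MT} for $l=2a$ and $r=an+1$. Let $\Lambda$ consist of the matrices with rows of the form $v_E$, $E\subseteq[N]$.

Translating, assume $W\subseteq H=\hull W$. Put $m=\dim H$; we may assume $m\geq1$. Let $F$ be an algebraically closed field of definition, and let $x$ be generic in $W^a$ over $F$. In this proof, $\dim$ of a tuple is its transcendence degree over $F$.

\smallskip
(i) Colour a block sequence $(E_1,\dots,E_s)$ by $\dim(v_{E_1}x,\dots,v_{E_s}x)$. Let $E_1<\dots<E_{2a}$ be given by Fact \ref{F:MT}, and put $y_i=v_{E_i}x\in H$ and $y_I=(y_i)_{i\in I}$. There is a function $h$ such that
\begin{equation}\label{E:hom}
\dim(y_I)=h(|I|),\qquad \dim(y_I,\,y_i+y_j)=h(|I|+1)
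\end{equation}
for all $I\subseteq[2a]$ and all distinct $i,j$ larger than the elements of $I$. Put $d_s=h(s+1)-h(s)$. Then $d_s=\dim(y_i/y_I)$ whenever $|I|=s$ and $i\notin I$. Hence $m\geq d_0\geq d_1\geq\dots\geq0$.

If $d_{b-1}=m$, then $y_{[b]}$ is generic in $H^b$ and we are done. Otherwise two consecutive numbers among $d_{b-1},\dots,d_{b-1+m}$ coincide. So there is $s$ with
$$s\leq b+m-2\leq\alpha a-2\quad\text{and}\quad d:=d_s=d_{s+1}<m.$$
We show that this contradicts rotundity.

\smallskip
(ii) Let $I\subseteq[s+1]$ have $s$ elements, and put $F_I=F(y_I)^{alg}$. For $i\geq s+2$ let $Y_i=\Loc(y_i/F_I)$, a variety of dimension $d$. For distinct $i,j\geq s+2$, the points $y_i,y_j$ are independent over $F_I$, because $d_{s+1}=d_s$. By \eqref{E:hom}, the closure of $Y_i+Y_j$ also has dimension $d$. It therefore equals $Y_i+y$ for every $y\in Y_j$, and $y'+Y_j$ for every $y'\in Y_i$. Thus $Y_i$ and $Y_j$ have the same stabiliser, which contains $Y_i-Y_i$ and $Y_j-Y_j$. So all the $Y_i$ are cosets of one subgroup $S\subseteq H$ of dimension $d$.

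As $d_{s+1}=d$, the variety $Y_i$ is also the locus of $y_i$ over $F(y_{[s+1]})^{alg}$. Hence $S$ does not depend on $I$.

\smallskip
(iii) Let $\pi:H\to H/S$ be the quotient map, which is defined over $F$. For each $I$ as in (ii) and each $i\geq s+2$, the point $\pi y_i$ is $F_I$-rational. There are at least $a$ such $i$, and the corresponding vectors $v_{E_i}$ span $\Q^a$. Multiplication by a non-zero integer has finite fibres, so $\pi x$ is $F_I$-rational.

For $i\leq s$, take $I=[s+1]\setminus\{i\}$. We get $\dim(y_i/y_{[i-1]},\pi x)\geq\dim(y_i/y_I)=d$. Summing gives $\dim(y_{[s]}/\pi x)\geq sd$. Since $\pi x$ is $F_{[s]}$-rational,
$$\alpha a(m-d)\leq a\dim(W/S)=\dim(\pi x)\leq h(s)-sd\leq s(m-d).$$
Thus $s\geq\alpha a$, a contradiction.
\end{proof}

For the rest of the section let $n=\dim G\geq1$. Take $a$ large and $b=\lfloor\alpha a\rfloor-n\geq1$, so that
\begin{equation}\label{E:gap}
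\text{no fraction with denominator at most $n$ lies in $[b/a,\alpha)$.}
\end{equation}
Let $\Lambda$ be given by Proposition \ref{P:sums}.

\begin{Cor}\label{C:def}
An irreducible $W\subseteq G$ is free and $\alpha$-rotund if and only if $L(W^a)$ is dense in $G^b$ for some $L\in\Lambda$. In particular, being free and rotund is definable, and so is being special.
\end{Cor}

\begin{proof}
If $L(W^a)$ is dense, then $a\dim(W/S)\geq b\dim(G/S)$ for every subgroup $S$. By \eqref{E:gap}, $\dim(W/S)\geq\alpha\dim(G/S)$, which gives freeness and rotundity. The converse is Proposition \ref{P:sums}. For the last assertion use Fact \ref{F:Kummer}.
\end{proof}

The next lemma is well known (see \cite{BZ95} for tori). We give a proof valid in all characteristics.

\begin{Lem}\label{L:cosets}
Let $(Y_t)$ be a definable family of proper subvarieties of $G$. There are finitely many proper subgroups of $G$ such that every subgroup having a coset inside some $Y_t$ is contained in one of them.
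\end{Lem}

\begin{proof}
Suppose $S$ has a coset in $Y_t$. Take $s_0,\dots,s_n$ independent and generic in $S$ over an algebraically closed field of definition $F$, and put $Y'=\bigcap_i(Y_t-s_i)$. If $z\in Y'$, then $\tr(z/F)\leq n$, so some $s_i$ remains generic over $F(z)$. Hence $Y'=\{z\mid z+S\subseteq Y_t\}$. This set is non-empty and different from $G$, and its stabiliser contains $S$.

The stabilisers of the non-empty intersections of $n+1$ translates of some $Y_t$ form a definable family of proper, possibly disconnected, algebraic subgroups. Each satisfies one of the countably many definable conditions ``contains the subgroup $H$ with index $l$''. By compactness only finitely many identity components occur.
\end{proof}

\begin{Thm}[Weak CIT for rotund varieties]\label{T:CIT}
Let $(Z_t)$ be a definable family of subvarieties of a semiabelian variety $G$, in any characteristic, and let $0<\alpha\leq1$. There is a finite set $\mathcal H$ of proper subgroups of $G$ such that, whenever $W\subseteq Z_t$ is $\alpha$-rotund and
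\begin{equation}\label{E:atypical}
\dim Z_t-\dim W<\alpha\,(\dim G-\dim\hull W),
\end{equation}
the group $\hull W$ is contained in a member of $\mathcal H$.
\end{Thm}

\begin{proof}
For $L\in\Lambda$, let $Y_{t,L}$ be the closure of the set of $y\in L(Z_t^a)$ with
$$\dim\big(Z_t^a\cap L^{-1}(y)\big)>a\dim Z_t-bn.$$
Counting dimensions shows $Y_{t,L}\neq G^b$.

Let $W$ be as in the statement, $m=\dim\hull W$, and take $L$ from Proposition \ref{P:sums}. Every non-empty fibre of $L$ on $W^a$ has dimension at least $a\dim W-bm$. By \eqref{E:atypical} and \eqref{E:gap}, we have $m<n$ and $(\dim Z_t-\dim W)/(n-m)<b/a$. That is,
$$a\dim W-bm>a\dim Z_t-bn.$$
So $Y_{t,L}$ contains $L(W^a)$, and hence a coset of $\hull W^b$. By Lemma \ref{L:cosets} applied in $G^b$, the group $\hull W^b$ lies in one of finitely many proper subgroups $S\subsetneq G^b$. Then $\hull W$ lies in the identity component of $\bigcap_j\iota_j^{-1}(S)$, where $\iota_j:G\to G^b$ are the coordinate embeddings. This is a proper subgroup of $G$.
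\end{proof}

\begin{Ex}
The counterexample of Bays and Zilber to weak CIT in characteristic $p$ (see \cite[\S1.3]{Ko26}) shows that the theorem is sharp. Let $C\subseteq\Gm^2$ be the line $x+y=1$, let $Z=C\times C$, and let $W_j\subseteq Z$ be the graph of the $j$-th power of Frobenius. No proper subtorus contains infinitely many $\hull{W_j}$. Here $W_j$ is $\alpha$-rotund exactly when $\alpha\leq1/2$, and \eqref{E:atypical} holds exactly when $\alpha>1/2$. So one can neither drop rotundity nor allow equality in \eqref{E:atypical}.
\end{Ex}

\section{The theory of rich green fields}\label{S:free}

We return to the data $k,A,\alpha,\nu$. We use two standard facts \cite[Chapter 4]{CK90}. If $M\equiv K$, then $M$ embeds elementarily into an ultrapower of $K$. A class closed under isomorphisms, ultraproducts and elementary substructures is elementary. Elements of an ultraproduct are written $[g_i]$, and similarly for varieties from a fixed family.

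\subsection{Ultraproducts}

\begin{Lem}\label{L:semi}
Let $B_i\leq K_i$ be coloured fields, with ultraproducts $B\subseteq K$ along $\U$. Let $g=[g_i]$, where the $g_i$ are green.
\begin{enumerate}
\item $\delta(g/B)\geq\delta(g_i/B_i)$ for almost all $i$. In particular, $B\leq K$.
\item Suppose that each $g_i$ is self-sufficient over $B_i$, with free locus $V_i$ from a fixed family. Then $g$ is self-sufficient over $B$, with locus $[V_i]$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Write $Z=\Loc(g/B)=[Z_i]$ and $G=\hull Z$. For almost all $i$, the rotund variety $W_i=\Loc(g_i/B_i)$ lies in $Z_i$, and a translate of $Z_i$ lies in $G$. Suppose $\delta(W_i)>\delta(Z)$ for almost all $i$. This is \eqref{E:atypical}. By Theorem \ref{T:CIT}, one proper subgroup $H\subsetneq G$ contains almost all $\hull{W_i}$. Choosing $c_i\in W_i(B_i)$, we get $g\in[c_i]+H$. This contradicts $\hull Z=G$.

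(2) By \L o\'s's theorem, $V=[V_i]$ is free and $g$ is generic in $V$ over $B$. For green $h=[h_i]$ and almost all $i$, part (1) gives $\delta(gh/B)\geq\delta(g_ih_i/B_i)\geq\delta(V_i)=\delta(V)$.
\end{proof}

Call $\nu$ \emph{admissible} if $\delta(W)\geq0$ for every irreducible $W\subseteq A^n$ in which $W\cap\nu^n$ is dense. This holds if all such $W$ are cosets. So the trivial module is always admissible. In characteristic $0$, so is every $\nu$ of finite rank, by the Mordell--Lang theorem \cite{Mc95}.

\begin{Prop}\label{P:class}
The class of green fields is elementary if and only if $\nu$ is admissible. In that case, elementary extensions of green fields are self-sufficient.
\end{Prop}

\begin{proof}
Let $K_0=(k^{alg},\nu)$. The varieties in the definition of admissibility are the loci over $K_0$ of green tuples in ultrapowers of $K_0$. So $\nu$ is admissible if and only if $K_0\leq K_0^\U$ for all $\U$. This gives necessity. Conversely, if $K$ is an ultraproduct of green fields, then $K_0\leq K_0^\U\leq K$ by Lemma \ref{L:semi}. Closure under elementary substructures is clear.

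Now let $M\elex N$ be green fields, $g$ a green tuple in $N$ and $V=\Loc(g/M)$. The green points of $V(M)$ are dense in $V$. So for each $m$, some elementary extension of $M$ contains a green point $h$ which is generic in $V^m$ over $M$. Let $V$ be defined over a subfield $B\subseteq M$ of finite transcendence degree $r$ over $k$. Then
$$0\leq\delta(h/K_0)\leq r+\delta(h/B)=r+m\delta(V).$$
As $m$ is arbitrary, $\delta(V)\geq0$.
\end{proof}

\emph{From now on $\nu$ is admissible.} By L\"owenheim--Skolem, every countable subset of a green field then lies in a countable self-sufficient subfield.

\begin{Lem}\label{L:approx}
Let $B\leq C$ be green fields with $C=B(\Gamma(C))^{alg}$, and let $J$ be a cofinal set of layers of $C$ over $B$. For $Y\in J$, let $f_Y:B[Y]\to K_Y$ be a self-sufficient embedding. Let $\U$ be an ultrafilter on $J$ containing $\{Y\mid Y\supseteq X\}$ for each layer $X$. Then $c\mapsto[f_Y(c)]$ is a self-sufficient embedding of $C$ into $K=\prod_\U K_Y$.
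\end{Lem}

\begin{proof}
Each point of $A(C)$ is rational over almost all $B[Y]$ and has the same colour there as in $C$. So the map is an embedding, and we treat it and the $f_Y$ as inclusions. Note that $B\leq B^\U\leq K$.

Let $h=[h_Y]$ be a green tuple in $K$. Choose a layer $X$ of $C$ over which $h$ has the same transcendence degree and linear dimension as over $C$. Let $d$ be the infimum of $\delta(X')$ over the layers $X'\supseteq X$ of $C$, and fix such an $X'$, with basis $c$. For $Y\supseteq X'$, inequality \eqref{E:submod} applied to $B\subseteq B[Y]\leq K_Y$ gives $\delta(ch_Y/B)\geq d$. By Lemmas \ref{L:basic}(1) and \ref{L:semi}(1), $\delta(ch/B)\geq\delta(ch/B^\U)\geq d$. Therefore
$$\delta(h/C)=\delta(ch/B)-\delta(X')\geq d-\delta(X').$$
Letting $\delta(X')$ tend to $d$, we obtain $\delta(h/C)\geq0$.
\end{proof}

\subsection{Rich fields}
A green field $K$ is \emph{rich} if for all countable $B\leq K$ and all countable extensions $B\leq C$, there is a self-sufficient embedding of $C$ into $K$ over $B$. By amalgamation and a chain of length $\omega_1$, every green field is self-sufficient in a rich one. The isomorphisms between countable self-sufficient subfields of two rich fields form a non-empty back-and-forth system. So they are elementary, and all rich fields have the same theory, which we denote by $T_{\alpha,\nu}$.

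Let $k$ be a prime field, $A=\Gm$, $\alpha=1/2$ and $\nu$ trivial. In characteristic $0$, rich fields are back-and-forth equivalent to Poizat's Fra\"iss\'e--Hrushovski limit. In characteristic $p$, they satisfy the complete axioms of \cite[Theorem 1.1]{Ko26}, by Lemma \ref{L:special}(2). So we recover these two theories, with the predimension divided by $2$.

\begin{Lem}\label{L:gen}
If $M$ is an elementary substructure of a rich field, then $M=k^{alg}(\Gamma(M))$.
\end{Lem}

\begin{proof}
Choose $n\geq1$ with $ne-1\geq\alpha ne$ and a non-constant rational function $f$ on $A$ over $k^{alg}$. Put $\Phi(x)=f(x_1)+\dots+f(x_n)$. No subgroup $S\neq0$ of $A^n$ leaves $\Phi$ invariant. Indeed, $S$ projects onto some factor, so $f(x+s)-f(x)$ would be independent of $x$ for every $s\in A$. Up to a constant, $f$ would then be a non-zero homomorphism $A\to\mathbb G_a$, and there is none.

Let $M\elex K$ with $K$ rich, let $t\in M\setminus k^{alg}$, and take a countable $B\leq K$ containing $t$. Let $x$ be generic in $A^n$ over $k^{alg}$, with $\Phi(x)=t$, and independent from $B$ over $k^{alg}(t)$. Then $V=\Loc(x/B)$ is a hypersurface. If $V+S=V$, then $\Phi(x+s)=\Phi(x)$ for all $s\in S(k^{alg})$, so $S=0$. Hence $V/S=A^n/S$ for every $S\neq0$. By the choice of $n$, the variety $V$ is free and rotund. Lemma \ref{L:special}(2) and richness give a green solution of $\Phi(x)=t$ in $K$, and so there is one in $M$.
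\end{proof}

\begin{Thm}\label{T:free}
Let $T=T_{\alpha,\nu}$.
\begin{enumerate}
\item Every model of $T$ has a rich elementary extension.
\item Isomorphisms between self-sufficient subfields of models of $T$ are elementary.
\item If $M\models T$ and $M\leq C$, then $C$ is self-sufficient in an elementary extension of $M$.
\item $T$ is stable. It is $\omega$-stable if $\alpha$ is rational.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $M\models T$, and let $B\leq M$ and $B\leq C$ with $B$ and $C$ countable. By Proposition \ref{P:class} and an elementary chain argument, it suffices to embed $C$ self-sufficiently over $B$ into an elementary extension of $M$.

First let $C=B[X]$, where $X$ has a basis with special locus $V$. Take $M\elex K^\U$ with $K$ rich. Choosing representatives for the elements of $B$, we find countable $B_i\leq K$ such that $B\subseteq B'=\prod_\U B_i$. Then $B\leq B'\leq K^\U$. Write $V=[V_i]$ with $V_i$ defined over $B_i$. By Corollary \ref{C:def}, almost all $V_i$ are special. By richness, $K$ contains a green tuple $g_i$ which is self-sufficient over $B_i$ with locus $V_i$. By Lemmas \ref{L:semi}(2) and \ref{L:basic}(2), the tuple $[g_i]$ is self-sufficient over $B$ with locus $V$. Lemma \ref{L:special}(2) now gives the embedding.

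In general, enlarge $C$ to a countable elementary substructure of a rich self-sufficient extension of $C$. By Lemma \ref{L:gen}, it is then generated by its green points. Apply the first case to each of its layers, using Lemma \ref{L:special}(1), and conclude by Lemma \ref{L:approx}.

(2) Pass to rich elementary extensions and restrict the isomorphism to countable self-sufficient subfields.

(3) Take $C\leq K$ with $K$ rich. Then $M\leq K$, so $M\elex K$ by (2).

(4) Let $M\elex N$ and let $c$ be a finite tuple from $N$. By (1) and Lemma \ref{L:gen}, it is enough to count types of green $c$. Let $X_0$ be the layer of $c$ over $M$. Choose layers $X_{j+1}\supseteq X_j$ with $\delta(X_{j+1})<\inf_{X\supseteq X_j}\delta(X)+2^{-j}$. Adjoining a given green tuple to $X_{j+1}$ changes $\delta$ by more than $-2^{-j}$. This change is eventually constant in $j$, so it is eventually non-negative. Hence $M(\bigcup_jX_j)^{alg}$ is self-sufficient in $N$, with green module $\bigcup_jX_j$. That module is countably generated over $\Gamma(M)$. By (2), the type of $c$ over $M$ is determined by the field type of a countable tuple, so there are at most $|M|^{\aleph_0}$ types.

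If $\alpha$ is rational, the values of $\delta$ are discrete, so $c$ lies in a layer $X\leq N$. Its type is then determined by $P$, $u$ and the special locus from Lemma \ref{L:special}(1). There are only $|M|$ possibilities.
\end{proof}

\section{Generic automorphisms of green fields and their collapses}\label{S:auto}

\subsection{Geometric axioms}
Let $T$ be a complete theory whose models are green fields. Since we Morleyise, an extension $(M,\sigma)\subseteq(N,\sigma)$ of models of $T_\sigma$ satisfies $M\elex N$. The theory $T_\sigma$ is inductive, so $TA$ exists if and only if its existentially closed models form an elementary class. Note that $\sigma$ fixes $k$ and hence commutes with $R$. Families of varieties are taken over $k$. The following conditions adapt the framework of \cite[Section 2.2]{Hi12}.

\begin{itemize}
\item[(G1)] Isomorphisms between self-sufficient subfields of models of $T$ are elementary.
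\item[(G2)] Every $M\models T$ equals $k^{alg}(\Gamma(M))$.
\end{itemize}

Let $V$ be special over $M\models T$. By (G1) and Lemma \ref{L:special}(2), all green tuples in elementary extensions which are self-sufficient over $M$ with locus $V$ have the same type over $M$. If there is such a tuple, we call $V$ \emph{realised} and denote this type by $p_V$.

\begin{itemize}
\item[(G3)] In each family $(V_z)$, being special and realised is expressed by an $\LL$-formula in $z$.
\item[(G4)] Let $(M,\sigma)\subseteq(N,\sigma)$ be models of $T_\sigma$, and let $N\models\chi(c,\sigma c)$, with $c$ green and $\chi$ an $\LL(M)$-formula. Then there are layers $X\ni c$ and $Y$ of $N$ over $M$ with $X\leq Y$ and $\sigma X\leq Y$, and a self-sufficient embedding $f$ over $M$ of $M[Y]$ into an elementary extension of $M$, such that $\chi(f(c),f(\sigma c))$ holds.
\end{itemize}

\begin{Rem}\label{R:rational}
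For rational $\alpha$, condition (G4) always holds. Take $X\leq N$ containing $c$, take $Y\leq N$ containing $X+\sigma X$, and let $f$ be the inclusion.
\end{Rem}

\begin{Lem}\label{L:uniform}
Assume (G1) and (G3). For every family $(V_z)$ and every $\LL$-formula $\psi(x,w)$, the condition ``$V_z$ is special and realised, and $\psi(x,w)\in p_{V_z}$'' is expressed by an $\LL$-formula in $z,w$.
\end{Lem}

\begin{proof}
Let $\mathcal K_\psi$ be the class of triples $(M,z,w)$ with $M\models T$ which satisfy the condition. It is closed under ultraproducts by Corollary \ref{C:def} and Lemma \ref{L:semi}(2), and under elementary substructures by Lemma \ref{L:basic}(2). So it is elementary; this does not use (G3). By (G3), the disjoint union of $\mathcal K_\psi$ and $\mathcal K_{\neg\psi}$ is defined by one formula modulo $T$. By compactness, so is each of the two classes.
\end{proof}

Let $W\subseteq A^m$ and $V\subseteq A^n$ be special over $M$. Let $\lambda(x)=Px+u$, with $P$ a matrix over $R$ and $u\in\Gamma(M)^n$. Let $M[Y]$ be the extension in which $Y$ has a basis $h$ with locus $W$. We call $\lambda:W\to V$ a \emph{strong projection} if $\lambda h$ has locus $V$ and spans a layer $X\leq Y$.

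For fixed $P$, this is a definable condition on $W,V,u$. Indeed, dominance is definable, and it forces the rows of $P$ to be independent, as $V$ is free. Complete them by a matrix $P'$ over $R$ to a matrix invertible over $D$. Then $X\leq Y$ says precisely that $\Loc(P'h/M(\lambda h)^{alg})$ is free and rotund in $A^{m-n}$. This locus and its conjugates are the components of the generic fibre of $(\lambda,P')W\to V$. So Corollary \ref{C:def} applies.

\begin{Prop}\label{P:axioms}
If $T$ satisfies (G1)--(G4), then $TA$ exists. A model $(M,\sigma)$ of $T_\sigma$ is existentially closed if and only if the following holds:
\begin{itemize}
\item[$(*)$] Let $V,W$ be special over $M$, with $W$ realised, and let $\lambda:W\to V$ and $\rho:W\to V^\sigma$ be strong projections. Then every formula in $p_W$ has a solution $h$ in $M$ with $\sigma(\lambda h)=\rho h$.
\end{itemize}
\end{Prop}

\begin{proof}
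By Lemma \ref{L:uniform} and the preceding discussion, $(*)$ is a first order scheme.

Suppose $(M,\sigma)$ is existentially closed, and take data as in $(*)$. Let $h\models p_W$ in an elementary extension $N$. By transitivity of $\leq$, the tuples $\lambda h$ and $\rho h$ are self-sufficient over $M$. So they realise $p_V$ and $p_{V^\sigma}=\sigma(p_V)$, respectively. Thus $\sigma\cup\{\lambda h\mapsto\rho h\}$ is elementary, and it extends to an automorphism of an elementary extension of $N$. Existential closedness gives $(*)$.

Conversely, assume $(*)$, and let an existential sentence over $M$ hold in an extension $(N,\sigma)\models T_\sigma$. After adding variables, it has the form $\exists x\,\chi(x,\sigma x)$ with $\chi$ an $\LL(M)$-formula. By (G2), a witness can be written $\Phi(c)$, where $c$ is green and $\Phi$ is a tuple of rational functions over $M$. Replacing $\chi(x,x')$ by $\chi(\Phi(x),\Phi^\sigma(x'))$, together with the condition that these values are defined, we may assume that the witness is $c$.

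Take $X,Y,f$ from (G4). By Lemma \ref{L:special}(1), choose a basis $g$ of $X$ with special locus $V$ and $c=Eg+u$. Then choose a basis $h$ of $Y$ with special locus $W$ such that $g=\lambda h$ and $\sigma g=\rho h$, for maps $\lambda,\rho$ of the above form. As $X\leq Y$ and $\sigma X\leq Y$, these are strong projections onto $V$ and $V^\sigma$. The tuple $f(h)$ shows that $W$ is realised and that
$$\chi(E\lambda x+u,\;E\rho x+\sigma u)\in p_W.$$
Let $h'$ in $M$ be given by $(*)$ for this formula, and put $c'=E\lambda h'+u$. Then $\sigma c'=E\rho h'+\sigma u$, so $M\models\chi(c',\sigma c')$.
\end{proof}

\subsection{Generic automorphisms of rich green fields}
For irrational $\alpha$, the process of enlarging a layer so as to lower $\delta$ need not stop. It does stop if we only move inside neighbouring $\sigma$-translates.

\begin{Lem}\label{L:boundary}
Let $M\leq N$, and let $\sigma$ be an automorphism of $N$ with $\sigma M=M$. Every layer $X_0$ over $M$ is contained in a layer $X$ with $X\leq X+\sigma X$ and $\sigma X\leq X+\sigma X$.
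\end{Lem}

\begin{proof}
Put $\partial X=\dim(X+\sigma X)-\dim X$. This also equals $\dim(X+\sigma^{-1}X)-\dim X$. Let $\tau=\sigma^{\pm1}$ and $X\subseteq X'\subseteq X+\tau X$. Then $X'+\tau X'=X+\tau X'$, which has dimension at most $\dim(X+\tau X)+\dim(X'/X)$. Hence
$$\partial X'\leq\partial X\quad\text{and}\quad\dim(X'/X)\leq\partial X.$$

Starting from $X_0$, replace $X$ by such an $X'$ with $\delta(X')<\delta(X)$ for as long as possible. Each step changes $\delta$ by $t-\alpha es$, for integers $1\leq s\leq\partial X_0$ and $0\leq t\leq es$. There are finitely many such numbers, so the decreases are bounded away from $0$. As $\delta\geq0$, the process stops. At that point $X\leq X+\sigma X$ and $X\leq X+\sigma^{-1}X$. Apply $\sigma$ to the second relation.
\end{proof}

\begin{Thm}\label{T:green}
Let $A$ be $\Gm$ or an absolutely simple abelian variety, in any characteristic, let $0<\alpha<1$ be real and let $\nu$ be admissible. Then the generic automorphism is axiomatisable in $T=T_{\alpha,\nu}$. The underlying difference field of every model of $TA$ is a model of $ACFA$.
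\end{Thm}

\begin{proof}
Conditions (G1) and (G2) hold by Theorem \ref{T:free} and Lemma \ref{L:gen}. Every special variety is realised, by Lemma \ref{L:special}(2) and Theorem \ref{T:free}(3). So (G3) follows from Corollary \ref{C:def}. Let $M,N,c,\chi$ be as in (G4).

\smallskip\noindent
Claim. \emph{There is a layer $X_0$ containing $c$ and $\sigma c$ such that $\chi(f(c),f(\sigma c))$ holds for every layer $Y\supseteq X_0$ and every self-sufficient embedding $f$ over $M$ of $M[Y]$ into an elementary extension of $M$.}

\smallskip
Otherwise there are counterexamples $f_Y$ for a cofinal set of layers $Y$. Lemma \ref{L:approx} then gives a self-sufficient embedding $f$ of $N$ over $M$ into a model of $T$ in which $\chi(f(c),f(\sigma c))$ fails. But $f$ is elementary by (G1). This proves the claim.

Now take $X\supseteq X_0$ from Lemma \ref{L:boundary}, put $Y=X+\sigma X$, and embed $M[Y]$ by Theorem \ref{T:free}(3). This proves (G4), so $TA$ exists by Proposition \ref{P:axioms}.

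For the last assertion we argue as in \cite{Hi12}. Let $(M,\sigma)\models TA$, and let $(L,\sigma)$ be an algebraically closed difference field extending it. Put $\Gamma(L)=\Gamma(M)$. Then $M\leq L$, so $L\leq N$ for some elementary extension $N$ of $M$. By (G1), $\sigma$ extends from $L$ to an automorphism of an elementary extension of $N$. Hence $(M,\sigma)$ is existentially closed in $(L,\sigma)$.
\end{proof}

If $T$ is stable and $TA$ exists, then the completions of $TA$ are simple, and supersimple when $T$ is superstable \cite{CP98}. Moreover, $T$ does not have the finite cover property, by an observation of Kudaibergenov (see \cite[Section 2.1]{Hi12}). We obtain the following corollary, whose first part is due to Evans \cite{Ev08} for Poizat's field.

\begin{Cor}\label{C:simple}
The theory $T=T_{\alpha,\nu}$ does not have the finite cover property. The completions of $TA$ are simple, and they are supersimple if $\alpha$ is rational.\qed
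\end{Cor}

\subsection{Generic automorphisms of collapsed fields}
Let $\alpha$ be rational. For a green tuple $g$ in an elementary extension of $M$, let $d(g/M)$ be the minimum of $\delta(gh/M)$ over green tuples $h$.

\begin{Defi}
A \emph{collapse} is a complete theory of green fields which has finite Morley rank, satisfies (G1) and (G2), and for which there is $\kappa>0$ such that $\RM(g/M)=\kappa\,d(g/M)$ for all models $M$ and green tuples $g$.
\end{Defi}

The bad fields of \cite{BHMW09} and the bad fields with torsion of \cite[Section 4]{CaHi15} are collapses, with $\kappa=2$. Condition (G2) is automatic once $\Gamma$ is infinite, since a field of finite Morley rank is generated by any infinite definable subset.

The proof of the next theorem is related to Hils's proof of the definable multiplicity property (DMP) for bad fields. It needs the case of equality in \eqref{E:atypical}, which we reach by increasing $\alpha$ slightly.

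\begin{Thm}\label{T:bad}
In any characteristic, the generic automorphism is axiomatisable in every collapse. In particular, every collapse has the DMP.
\end{Thm}

\begin{proof}
By Remark \ref{R:rational}, only (G3) has to be checked. The pairs $(M,z)$ with $V_z$ special and realised form an elementary class, by the proof of Lemma \ref{L:uniform}. By compactness it suffices to show that the complementary class is closed under ultraproducts. So let $V=[V_i]\subseteq A^n$ be special and realised over $M=\prod_\U M_i$. Almost all $V_i$ are special, with $\delta(V_i)=\delta(V)$. We show that almost all are realised.

Choose $\varphi(x,c)\in p_V$ of Morley rank $r=\RM(p_V)=\kappa\delta(V)$ and degree $1$, implying that $x$ is a green point of $V$. Write $c=[c_i]$. Morley rank is definable in a field of finite Morley rank (see \cite[Section 4]{BGH14}). So for almost all $i$ there is a solution $g_i$ of $\varphi(x,c_i)$ with $\RM(g_i/M_i)=r$. By definability again, $g=[g_i]$ has rank $r$ over $M$. Hence $g\models p_V$, and in particular $\Loc(g/M)=V$.

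Put $W_i=\Loc(g_i/M_i)\subseteq V_i$. Then
\begin{equation}\label{E:collapse}
\delta(W_i)\geq d(g_i/M_i)=\delta(V_i).
\end{equation}
Let $S\subsetneq\hull{W_i}$ be a subgroup, say the identity component of $\ker P$. The green tuple $Pg_i$ does not lie in $M_i$, so it has positive Morley rank. Thus $\delta(W_i/S)\geq d(Pg_i/M_i)>0$. It follows that $W_i$ is $\alpha'$-rotund, where $\alpha'\leq1$ is the least fraction greater than $\alpha$ with denominator at most $ne$.

Suppose that almost all $W_i$ fail to be free. By \eqref{E:collapse},
$$\dim V_i-\dim W_i\leq\alpha\,(ne-\dim\hull{W_i})<\alpha'(ne-\dim\hull{W_i}).$$
Theorem \ref{T:CIT}, applied with $\alpha'$, puts almost all $\hull{W_i}$ into one proper subgroup of $A^n$. Then $g$ lies in a coset of that subgroup defined over $M$, contradicting the freeness of $V$.

So almost all $W_i$ are free. Now \eqref{E:collapse} gives $W_i=V_i$ and $d(g_i/M_i)=\delta(g_i/M_i)$. Thus $V_i$ is realised, and Proposition \ref{P:axioms} applies. Finally, a group of finite Morley rank, with any additional structure, has the DMP if and only if $TA$ exists \cite[Section 4]{BGH14}.
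\end{proof}

\subsection{Green pseudofinite fields}
Passing to fixed fields, as Hils does in characteristic $0$ and finite rank, gives the following.

\begin{Cor}
Every pseudofinite field $F'$, of any characteristic, has an elementary extension $F$ with a divisible torsion free subgroup $\Gamma$ of $F^\times$ such that $(F,+,\times,\Gamma)$ is supersimple and every non-zero element of $F$ is a sum of two elements of $\Gamma$.
\end{Cor}

\begin{proof}
Let $k$ be the prime field, $A=\Gm$, $\alpha=1/2$, $\nu$ trivial and $T=T_{\alpha,\nu}$. Choose an automorphism of $k^{alg}$ with fixed field $F'\cap k^{alg}$. By (G1), it extends to an $|F'|^+$-saturated model $(M,\sigma)$ of $TA$. By Theorem \ref{T:green}, the fixed field $F$ is pseudofinite \cite{CH99}. It has the same absolute numbers as $F'$, so $F\equiv F'$ by \cite{Ax68}, and $F'$ embeds elementarily into $F$.

Green roots are unique, so $\Gamma=\Gamma(M)\cap F$ is divisible and torsion free. The structure $(F,\Gamma)$ is definable in $(M,\sigma)$, hence supersimple by Corollary \ref{C:simple}. For $t\in F^\times$, the line $V$ given by $x+y=t$ is special, Fermat curves being irreducible. Apply $(*)$ with $W=V$ and $\lambda=\rho=\mathrm{id}$ to get a green point of $V$ fixed by $\sigma$.
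\end{proof}

We leave two questions on finite rank open.

\begin{Pb}
Is there a collapse in characteristic $p$ when $A$ is an elliptic curve with transcendental $j$-invariant? Is the generic automorphism axiomatisable in every field of finite Morley rank?
\end{Pb}

\end{document}
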